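\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\newcommand{\jw}[1]{f^{(#1)}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}

\title{The classification of subfactors with index in $(5,5\frac14]$\\ without graph enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Afzaly, Morrison, and Penneys classified the subfactor standard invariants with index in $(5,5\frac14]$ by a computer enumeration of principal graphs. We deduce their theorem from the same earlier results by a direct argument, which can be checked with a pocket calculator.
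\end{abstract}

\section{Introduction}

Several of the most unusual known quantum symmetries were found by listing all subfactors of small index. Haagerup began the list above index $4$ \cite{Haa}, a series of articles continued it to index $5$ (see \cite{JMS}), and Afzaly, Morrison, and Penneys reached $5\frac14$ \cite{AMP}.

Their answer is short, but the route to it is long. A computer search through $17360$ partial graph pairs leaves more than a hundred infinite families. These are then eliminated with computer algebra and substantial number theory.

\emph{Why do so few graphs survive?} We show that the reason can be seen close to the first branch point. There the connection and the rotation nearly determine the dimensions of the vertices. Small ratios of dimensions are quantized, so the dimensions in turn determine the graph. This gives a new proof of the following.

\begin{thm*}[\cite{AMP}]
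Apart from $A_\infty$ and $A_\infty^{(1)}$, precisely $15$ standard invariants have index in $(5,5\frac14]$. (See Theorem \ref{thm:main}.)
\end{thm*}

\section{Background}

\subsection{Subfactors and their standard invariants}

Let $\cP_\bullet$ be an irreducible subfactor planar algebra with index $D=\delta^2$, where $\delta=q+q^{-1}$ and $q>1$. We write $[k]$ for the quantum integers, $\jw k$ for the Jones--Wenzl projections, $\cF$ for the one-click rotation, and $\cW_{k,\pm}$ for the low weight spaces. See \cite{JMS,Jon12} for these notions.

The vertices of the principal graphs $\Gamma_\pm$ are the simple bimodules. \emph{In numerical formulas a vertex stands for its dimension.} We write $X$ for the generating bimodule or its dual, as the shading requires. Let $R(v)$ and $L(v)$ be the sets of summands of $v\otimes X$ and $X\otimes v$. Thus $R(v)$ consists of the \emph{neighbours} of $v$. These are its \emph{parents}, at the previous depth, and its \emph{children}, at the next depth. Likewise $L(v)=\overline{R(\bar v)}$ consists of \emph{left parents} and \emph{left children}, which lie on the other graph.

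A \emph{leaf} is a univalent vertex. An \emph{arm} of length $k$ at $u$ is a path $u,v_1,\dots,v_k$ in which $v_k$ is a leaf and the other $v_i$ are bivalent. Its end $v_k$ has dimension $u/[k+1]$. The \emph{4-spoke} $S(l_0,l_1,l_2,l_3)$ consists of four arms at one vertex.

\subsection{Towards classification}

We take the following two results as input, as \cite{AMP} does.

\begin{fact}[\cite{MPe,LMP,Liu}, with \cite{BJ,IMP}]\label{fact:1st}
The exactly $1$-supertransitive subfactor planar algebras with index in $(5,5\frac14]$ are $\mathfrak{su}(2)_5$, the free product $A_3*A_4$, its three finite depth quotients, and their duals. Only $\mathfrak{su}(2)_5$ and $A_3\otimes A_4$ are self-dual.
\end{fact}

\begin{fact}\label{fact:unique}
\mbox{}
\begin{enumerate}
\item Exactly one subfactor planar algebra has the principal graphs of $\mathfrak{su}(3)_4$ \cite{MPe}. Each graph is a hexagon with arms of length $2$ at two adjacent vertices, and has one dual pair at depth $4$.
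\item Exactly one has principal graph 2D2, a square with arms of length $2$ at two opposite vertices. It is not self-dual \cite{MP2}.
\item Exactly two have principal graph $S(3,3,3,3)$ with all vertices at depth $4$ self-dual. They are $3^{\bbZ/2\times\bbZ/2}$ and $3^{\bbZ/4}$, and the second is not self-dual \cite{Izu}.
\item Exactly one, called 4442, has both graphs $S(4,4,4,2)$, with duality exchanging the even vertices of the two long arms which avoid the root \cite{MP1,MP2}.
\end{enumerate}
Both $3^{\bbZ/2\times\bbZ/2}$ and 4442 are symmetrically self-dual \cite{MP1}.
\end{fact}

\subsection{Some first obstructions}

\begin{fact}[Dimensions \cite{Jon83}]\label{fact:jones}
The dimensions of the neighbours of $v$ add up to $\delta v$, and duality preserves dimension. A dimension less than $2$ equals $2\cos(\pi/k)$ for some $k\ge3$.
\end{fact}

In particular, at index $3+\sqrt5$ no vertex has dimension $[3]/[2]=1.851\ldots$, which lies strictly between $2\cos(\pi/8)$ and $2\cos(\pi/9)$.

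The next two facts are due to Ocneanu (see \cite{EK}), and we state them for simply laced graphs. For $v,v'$ at the same depth, let $E(v,v')$ count the children of $v$ having $v'$ as a left parent, and let $I(v,v')$ count the left parents of $v$ which are parents of $v'$.

\begin{fact}[Associativity]
\mbox{}
\begin{enumerate}[label=(A\arabic*)]
\item The left parents of the parents of a vertex are the parents of its left parents, with the same multiplicities.
\item $E(v,v')-I(v,v')=E(v',v)-I(v',v)$.
\end{enumerate}
\end{fact}

\begin{fact}[Connection]
A \emph{cell} is a cycle $(v,r,v',l)$ with $r\in R(v)\cap L(v')$ and $l\in L(v)\cap R(v')$. Each cell has a complex amplitude, such that for any opposite corners $v,v'$ the matrix of amplitudes indexed by $r,l$ is $\sqrt{vv'}$ times a unitary.
\end{fact}

We call this matrix the \emph{block} $(v,v')$, and the squared modulus of an amplitude its \emph{weight}. Each cell belongs to two blocks, $(v,v')$ and $(r,l)$.

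\begin{fact}[Arithmetic]\label{fact:arith}
\mbox{}
\begin{enumerate}
\item If the depth is finite, then $\bbQ(D)$ is Galois over $\bbQ$ \cite{CoG,ENO}.
\item If $\chi$ is a character of the fusion ring of a unitary fusion category, then the formal codegree $\sum_v|\chi(v)|^2$ lies in the field generated by the dimensions \cite[Corollary 2.15]{Ost15}.
\item A fusion category with two simple objects $1,v$ has $v\otimes v\cong1$ or $1\oplus v$ \cite{Ost03}.
\end{enumerate}
\end{fact}

Part (1) will be applied only to the following irreducible polynomials, none of which defines a Galois field:
\begin{align*}
g_1&=D^3-7D^2+10D-3, & g_3&=D^4-11D^3+39D^2-49D+15,\\
g_2&=D^3-8D^2+16D-7, & g_4&=D^5-13D^4+61D^3-127D^2+114D-35.
\end{align*}
Indeed, the cubics have no rational roots, and their discriminants $321$ and $469$ are not squares. The other two are irreducible modulo $2$, and modulo $3$ each has exactly one root, which is simple.

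\begin{fact}[Hexagon obstruction \cite{Mor}]\label{fact:hex}
Suppose a $3$-supertransitive principal graph is simply laced to depth $5$, and has two vertices at depth $4$, each with one child. If these children are distinct and have no common child, then the index is $(5+\sqrt{13})/2$.
\end{fact}

\section{The main theorem}

\begin{thmalpha}[\cite{AMP}]\label{thm:main}
Besides $A_\infty$ and $A_\infty^{(1)}$, the standard invariants with index in $(5,5\frac14]$ are
\begin{itemize}
\item $\mathfrak{su}(2)_5$ and $\mathfrak{su}(3)_4$, whose index is the largest root of $x^3-6x^2+5x-1$,
\end{itemize}
and, at index $3+\sqrt5$,
\begin{itemize}
\item $A_3*A_4$, its three finite depth quotients, and their duals (seven in all),
\item 2D2, $3^{\bbZ/4}$, and their duals, and
\item the symmetrically self-dual $3^{\bbZ/2\times\bbZ/2}$ and 4442.
\end{itemize}
\end{thmalpha}

The work of \cite{AMP} lies in finding the possible $2$-supertransitive graphs, and this is what we redo. No result of that article is assumed. We do not need its enumerators, the algorithm for vines based on \cite{CMS}, the estimates of \cite{CG}, principal graph stability, Schou's list of connections \cite{Sch}, or the classification up to index $5$. Some of the facts quoted above were originally proved with computer assistance; all of them are also inputs to \cite{AMP}.

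There are three tools.
\begin{enumerate}
\item We follow ratios of dimensions instead of graph norms. This treats all supertransitivities, and both finite and infinite depth, together.
\item We evaluate a product of three low weight vectors in two ways. The resulting relation forces the rotational eigenvalue to be $1$ for annular multiplicities $*10$ (Theorem \ref{thm:omega}). This removes all the weeds with branch factor $1$, which occupy Section 5 of \cite{AMP}.
\item We use phases in the connection, as well as absolute values, to dispose of squares and quadruple points.
\end{enumerate}
We have not found the second tool in the literature. Ideas taken from earlier work are credited where they appear.

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:graphs}
A $2$-supertransitive subfactor planar algebra with index in $(5,5\frac14]$ is either Temperley--Lieb--Jones or, up to duality, one of those in Fact \ref{fact:unique}.
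\end{thm}

\begin{proof}
By Lemma \ref{lem:letters}, the graphs are simply laced and the first branch point has valence $3$ or $4$. Valence $3$ splits into the three cases of Lemma \ref{lem:cases}, which are settled by Propositions \ref{prop:leaf}, \ref{prop:11}, and \ref{prop:complete}. Valence $4$ splits into the two cases of Lemma \ref{lem:quad}, which are settled by Propositions \ref{prop:spoke} and \ref{prop:path}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The irreducible case follows from Theorem \ref{thm:graphs} and Facts \ref{fact:1st} and \ref{fact:unique}.

The reducible case is classical \cite{PP}. If the summands of $X$ have dimensions $d_i$, the local index formula gives $D\ge(\sum d_i)^2$. As $D<(1+\sqrt2)^2$, there are two summands, both invertible. So the subfactor is locally trivial, given by an isomorphism between corners of traces $\tau$ and $1-\tau$, where $\tau(1-\tau)=1/D$. Since $\tau\ne\frac12$, this isomorphism scales the trace and is therefore aperiodic. The standard invariant is then $A_\infty^{(1)}$.
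\end{proof}

\section{Ratios of dimensions near the branch point}

From now on $5<D\le5\frac14$, and the supertransitivity is $n-1$ with $3\le n<\infty$. We put
\[K=[n-1],\qquad N=[n],\qquad M=[n+1],\qquad t=q^{-2}\in(0.3441,0.382).\]
We may exchange $\Gamma_+$ and $\Gamma_-$ whenever convenient.

\subsection{Loads}

For adjacent vertices $u,v$ put $y(v|u)=\delta v/u$. A \emph{load} is a sum of such ratios. The dimension equation at $v$ says that
\begin{equation}\label{eq:Phi}
y(v|u)=\Phi(z):=\frac D{D-z},\qquad\text{equivalently}\qquad z=D\Bigl(1-\frac1{y(v|u)}\Bigr),
\end{equation}
where $z$ is the sum of $y(x|v)$ over the other edges at $v$.

Write $z(v)$ for the sum of $y(x|v)$ over the children $x$ of $v$. If $v$ has a single parent $u$, write $y(v)=y(v|u)$. Then $y(v)=\Phi(z(v))$, and the children of $v$ have total dimension $(y(v)-1)u$.

Let $y_k=\delta[k]/[k+1]$, so that $y_1=1$ and $y_{k+1}=\Phi(y_k)$. These numbers increase with $k$ to $y_\infty=1+t$, the smaller fixed point of $\Phi$. They decrease with $D$, which gives the following bounds.
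\[
\begin{array}{c|ccccccc}
k&2&3&4&5&6&7&\infty\\\hline
y_k\ge&1.23529&1.30769&1.33170&1.33986&1.34266&1.34362&1.34413\\
y_k<&1.25&1.3334&1.3637&1.375&1.3794&1.381&1.382
\end{array}
\]
Also $\delta<2.2913$, and $[3],[4],\dots,[8]$ exceed $4,\,3\delta,\,11,\,8\delta,\,29,\,21\delta$ respectively.

We use the next lemma constantly, usually without comment.

\begin{lem}\label{lem:load}
Let $v$ be a neighbour of $u$.
\begin{enumerate}
\item If a path of length $k$ starts with $u,v$, then $y(v|u)\ge y_k$.
\item If $v$ has another neighbour $u'$, then $y(v|u)\ge1+u'/u$.
\item If $y(v|u)\le y_\infty$, then $v$ begins an arm at $u$ of some length $k$, and $y(v|u)=y_k$.
\item No load lies in $(0,1)$ or in any $(y_k,y_{k+1})$. A load in $(0,2)\cup(2,1+y_2)$ has one term.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:Phi} by induction, and (2) from $\delta v\ge u+u'$. In (3) we have $z\le y_\infty<2$, so $v$ has at most one further neighbour, which again satisfies the hypothesis. Dimensions drop by a factor of at least $q$ at each step, so the path ends. Part (4) follows from (1) and (3).
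\end{proof}

We call the vertices at depth $n$ \emph{letters}.

\begin{lem}\label{lem:letters}
Both graphs are simply laced. They have the same number of letters, which is $2$ or $3$. On each graph
\begin{equation}\label{eq:sum}
\sum_{a\text{ a letter}}y(a)=D-y_{n-1}<\begin{cases}4.015&n\ge3,\\3.943&n\ge4.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Suppose $v$ is joined to a child $x$ by $j\ge2$ edges. These contribute at least $j^2$ to $D=\sum y(\cdot|v)$, and a parent contributes at least $y_k$, where $k\ge2$ is the depth of $v$. Since $4+y_3$ and $5y_2$ exceed $D$, we have $j=k=2$, and there are no further edges. Then $\jw2\otimes\jw2=1\oplus4\jw2$, contrary to Fact \ref{fact:arith}(3).

Each graph now has $1+\dim\cW_{n,\pm}$ letters, and \eqref{eq:sum} is the dimension equation at $\jw{n-1}$. If there are more than three letters, then there are four, all leaves, and $n=3$. Thus $D=4+y_2$, so $D=3+\sqrt5$, and the letters have the forbidden dimension $[3]/[2]$.
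\end{proof}

\subsection{Three local lemmas}

\begin{lem}\label{lem:small}
A vertex of dimension less than $\delta$ is a leaf. Suppose $e$ is a leaf at even depth, and that every even vertex of its graph with dimension at most $e^2-1$, except $1$ and $\jw2$, has dimension $e$. Then $e-1/e\in\bbZ$.
\end{lem}

\begin{proof}
By Frobenius reciprocity, $\bar v\otimes v$ contains $1$ once, and contains $\jw2$ with multiplicity one less than the valence of $v$. Both claims follow by taking dimensions.
\end{proof}

\begin{lem}\label{lem:leaf}
Let $e$ be a leaf with parent $u$ and a single left parent $u'$. As $x$ runs over the left children of $e$, the sets $R(x)$ partition $L(u)\setminus R(u')$. In particular, if this set is $\{v\}$, then $e$ has one left child, which is a leaf attached to $v$.
\end{lem}

\begin{proof}
Decompose both sides of $(X\otimes e)\otimes X\cong X\otimes u$.
\end{proof}

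The third lemma is a form of the doubly one-by-one argument of \cite{MPPS,AMP}.

\begin{lem}\label{lem:exit}
Let $u$ be a left parent of $v$, and let $v'$ be a child of $u$ with $I(v',v)=0$. Then
\[\sum_xy(x|v)\ge y(v'|u),\]
where $x$ runs over the children of $v$ having $v'$ as a left parent. Equality holds if each $x$ has only one parent in $L(u)$.
\end{lem}

\begin{proof}
The vertices $x$ index all the rows of the block $(v,v')$, so the weights of the cells $(v,x,v',u)$ add up to $vv'$. Each weight is at most $xu$, with equality when the block $(x,u)$ is one-by-one.
\end{proof}

\subsection{The branch matrix}

For letters $a,b$ on different graphs, (A2) gives $E(a,b)=E(b,a)$. Let $G$ be the bipartite graph on the letters with $E(a,b)$ edges between $a$ and $b$. A letter is isolated in $G$ exactly when it is a leaf, that is, when it has dimension $\ell:=N/\delta$.

The \emph{branch matrix} $U$ is the unitary obtained by normalizing the block $(f_+,f_-)$, where $f_\pm$ is the vertex $\jw{n-1}$ of $\Gamma_\pm$. Its rows are indexed by the letters of $\Gamma_+$ and by $\jw{n-2}$, which we label $0$. Its columns are indexed in the same way by $\Gamma_-$. Let $w_{ab}=N^2|U_{ab}|^2$ be the weights. One-by-one blocks and the identity $N^2=KM+1$ give
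\begin{equation}\label{eq:w}
w_{00}=1,\qquad w_{a0}=Ka,\qquad w_{0b}=Kb,\qquad w_{ab}=ab\quad\text{if }E(a,b)=0.
\end{equation}

Suppose no vertex at depth $n+1$ has two parents. We then write $x_{ab}$ for a vertex with parent $a$ and left parent $b$. Comparing the first row and column of the block $(a,b)$ shows that
\begin{equation}\label{eq:flip}
\text{the vertices $x_{ab}$ and the vertices $x_{ba}$ have the same total dimension.}
\end{equation}

As Snyder observed \cite{Sny}, $U$ is essentially the rotation. Up to a phase, $U_{ab}$ is the inner product of the isometries $\sqrt{N/a}\,(a\otimes1)(\jw{n-1}\otimes\cup)$ and $\sqrt{N/b}\,(1\otimes b)(\cup\otimes\jw{n-1})$. Therefore
\begin{equation}\label{eq:rot}
|\Tr(\cF(a)b)|=\sqrt{ab}\,|U_{ab}|.
\end{equation}

When there are two letters on each graph, $\cF^2$ acts on the line $\cW_{n,+}$ by a scalar $\omega$. The following formula is a version of the triple point formulas of \cite{Jon12,Sny,Pen}.

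\begin{lem}\label{lem:sigma}
Suppose the letters are $a,a'$ on one graph and $b,b'$ on the other. Put $s=\sqrt{a'b'/(ab)}$. Then
\[w_{ab}=ab\,|1+\sigma Ns|^2/M^2\]
for some $\sigma$ with $\sigma^2=\omega$. If $\bar a=a$ or $\bar a=b$, then $\sigma^n=1$. If $E(a,b)=0$, then
\begin{equation}\label{eq:sigma}
2\re\sigma=\frac{[n+2]}s-Ns,\qquad 1<\frac{M-1}N\le s\le\frac{M+1}N.
\end{equation}
\end{lem}

\begin{proof}
The projection $a$ equals $\frac aM\jw n+\sqrt{aa'/M}\,\hat a$ for a self-adjoint low weight unit vector $\hat a$, and similarly for $b$. Write $\cF\hat a=\sigma_0\hat b$. Taking adjoints gives $\cF\hat b=\sigma_0\hat a$, so $\sigma_0^2=\omega$. Since $\cF^n$ is duality, $\sigma_0^n=1$ in the stated cases. The standard value $\Tr(\cF(\jw n)\jw n)=(-1)^{n-1}M/N$ gives
\[\Tr(\cF(a)b)=(-1)^{n-1}\frac{ab}{MN}+\sigma_0\frac{\sqrt{aa'bb'}}M.\]
Put $\sigma=(-1)^{n-1}\sigma_0$ and apply \eqref{eq:rot}. If $E(a,b)=0$, then $|1+\sigma Ns|=M$, and \eqref{eq:sigma} follows from $M^2-1=N[n+2]$.
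\end{proof}

\begin{lem}\label{lem:cases}
If each graph has two letters, then one of the following holds.
\begin{enumerate}
\item Exactly one letter is a leaf, and $n$ is even.
\item Exactly one pair of letters on different graphs is non-adjacent in $G$.
\item All four pairs are adjacent in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Replacing $(a,b)$ by $(a',b')$ inverts $s$, so by \eqref{eq:sigma} these pairs are not both non-adjacent. Hence there are at most two non-adjacent pairs, and if there are two they share a letter, which is the only leaf. For $n$ odd, its dual would be a letter of dimension $\ell$ on the other graph, and so a second leaf.
\end{proof}

\section{Ruling out triple points with a leaf}

\begin{prop}\label{prop:leaf}
Case (1) of Lemma \ref{lem:cases} does not occur.
\end{prop}

The proof occupies this section. Let $n=2m$. Let the letters of $\Gamma_-$ be the leaf and $B$, so that $B=[n+2]/\delta$. Let those of $\Gamma_+$ be $P$ and $Q$, with $\Delta=P-Q\ge0$. The leaf is self-dual, so $\omega^m=1$ and all letters are self-dual. Applying \eqref{eq:sigma} to $P$ and the leaf gives
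\[(\re\sigma)^2=\Delta^2\,\frac{M^2-1}{M^2-\Delta^2}.\]
Thus $\Delta\le1$, with $\Delta=1$ when $\omega=1$ and $\Delta=0$ when $\omega=-1$.

By (A1), no vertex at depth $n+1$ has two parents. By \eqref{eq:flip}, the vertices $x_{BP}$ and $x_{BQ}$ have total dimensions
\[p=\tfrac12([n+2]-N+\delta\Delta),\qquad r=\tfrac12([n+2]-N-\delta\Delta).\]
Put $y_P=\delta p/B$ and $y_Q=\delta r/B$, which are loads. Put $z_P=D(1-1/y_P)$ and $z_Q=D(1-1/y_Q)$. When $\Delta=1$,
\begin{equation}\label{eq:yPQ}
y_P=\frac D2\,\frac{(1-t)(1+t^m)}{1-t^{m+1}},\qquad y_Q=\frac D2\,\frac{(1-t)(1-t^m)}{1+t^{m+1}}.
\end{equation}
So $y_P$ decreases and $y_Q$ increases with $m$. The first values are
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|ccc}
&n=4&n=6&n=8\\\hline
y_P&\dfrac{D(D-2)}{2(D-1)}&\dfrac{D(D-3)}{2(D-2)}&\dfrac{D(D^2-4D+2)}{2(D^2-3D+1)}\\
y_Q&\dfrac{D(D-4)}{2(D-3)}&\dfrac{D(D-1)(D-4)}{2(D^2-4D+2)}&\dfrac{D(D-2)(D-4)}{2(D^2-5D+5)}
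\end{array}
\]
Still for $\Delta=1$, both $z_P$ and $z_Q$ increase with $D$, and we get
\begin{equation}\label{eq:zbounds}
z_P<2.64,\qquad 1<z_Q\le1.65\ \ (n=4),\qquad \tfrac32<z_Q<2.21\ \ (n\ge6).
\end{equation}

\begin{lem}
Each of $P$ and $Q$ has one child.
\end{lem}

\begin{proof}
For $n\ge6$ we have $y_Q\le y_P<1.82$, since $y_P$ increases with $\Delta$. For $n=4$ we have $\omega=\pm1$, and $\Delta=0$ gives $y_P=y_Q<1.74$. In the remaining case $y_Q<2$ and $y_P<2.01$.

So a failure requires $n=4$ and $y_P=2$. Then $D=3+\sqrt5$ and there are two leaves $x_{BP}$. The vertex $x_{BQ}$ has a single child $C$, of dimension $\delta r-B=[3]$, and $C$ is the only left child of $x_{QB}$. Lemma \ref{lem:leaf}, applied to a leaf $x_{BP}$, attaches a leaf to $x_{QB}$. Applied to that leaf, it attaches a leaf to $C$. This has the forbidden dimension $[3]/[2]$.
\end{proof}

We may now use $p,r$ as the names of the two children of $B$. Their duals $\bar p,\bar r$ are the children of $P,Q$. Moreover $z_P=z(p)$ and $z_Q=z(r)$.

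\subsection{A cubic relation}

Draw elements of $\cP_{k,\pm}$ with all $2k$ strings pointing up, so that $\cF$ carries the first string underneath to the last position. Let $x\circ_jx'$ join the last $j$ strings of $x$ to the first $j$ of $x'$. Let $\cup_i$ insert a cup at positions $i,i+1$. Let $J$ add a string which passes underneath from the first position to the last.

Choose $S\in\cW_{n,+}$ with $\|S\|^2=K$, and put $\check S=\cF S$. Let $u$ and $\check u$ be the orthogonal projections of
\[Y=S\circ_{n-2}S,\qquad \check Y=\check S\circ_{n-2}\check S\]
onto $\cW_{n+2,\pm}$. Our starting point is the one-strand jellyfish relation of \cite{BMPS,BP}.

\begin{lem}\label{lem:cubic}
We have $\cF^{n+2}\check u=\check u$ and
\[\|(\cF^2-\omega)\check u\|=|1-\omega|\,\frac\delta M\,\|u\|.\]
\end{lem}

\begin{proof}
First, $\cF^{n+2}\check Y=\cF^{n-2}\check S\circ_{n-2}\cF^{n+2}\check S=\omega^n\check Y=\check Y$.

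Counting loops shows that Temperley--Lieb--Jones has codimension $2n+2$ in $\cP_{n+1,+}$. The $2n+2$ annular consequences of $S$ are orthogonal to it, and are independent because $\delta>2$ \cite{Jon01}. Hence
\begin{equation}\label{eq:jelly}
S\circ_{n-1}S=\alpha J(\check S)+\sum_{i=1}^{2n+1}c_i\cup_iS+T
\end{equation}
with $T$ in Temperley--Lieb--Jones.

We claim $\alpha\neq0$. As an operator on $n+1$ strings, the left side is a nonzero multiple of the projection onto the first summand of $\jw{n+1}\cong\jw{n-1}\oplus\bar p\oplus\bar r$. If $\alpha=0$, compressing \eqref{eq:jelly} by $\jw{n+1}$ writes this projection as a combination of the compressions of $1$ and $S\otimes1$. But $S\otimes1$ takes different values on $\bar p$ and $\bar r$, so no nonzero combination vanishes on both.

Put $c_0=\alpha\omega$ and $c_{2n+2}=\alpha$. Capping \eqref{eq:jelly} at positions $i,i+1$ gives
\[c_{i-1}+\delta c_i+c_{i+1}=0\qquad(1\le i\le2n+1,\ i\ne n+1).\]
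The differences $c_{n+1-j}-c_{n+1+j}$ satisfy the same recurrence and vanish at $j=0$. They are thus proportional to $(-1)^j[j]$. Comparing $j=2$ with $j=n+1$,
\[|c_{n-1}-c_{n+3}|=|\alpha|\,|1-\omega|\,\delta/M.\]

Now substitute \eqref{eq:jelly} for the first two factors of $S\circ_{n-1}S\circ_{n-1}S$. The terms with $i>n+3$ vanish. Those with $i<n+3$, and the diagrams in $T$, have a cup on the boundary, and so are orthogonal to $\cW_{n+2,+}$. What remains is $\alpha\cF^{-1}\check Y+c_{n+3}Y$. Substituting for the last two factors instead leaves $\alpha\omega^{-1}\cF\check Y+c_{n-1}Y$. Therefore
\[\alpha(\cF^{-1}-\omega^{-1}\cF)\check u=(c_{n-1}-c_{n+3})u,\]
and we take norms.
\end{proof}

We now play the two periods of the rotation against each other, somewhat as Jones did for $E_8$ \cite{Jon01}.

\begin{thm}\label{thm:omega}
$\omega=1$.
\end{thm}

\begin{proof}
Suppose not. As $\omega^m=1$, we have $(1-\omega)\check u=((\cF^2)^{m+1}-\omega^{m+1})\check u$. Lemma \ref{lem:cubic} then gives
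\begin{equation}\label{eq:upper}
\|\check u\|\le\gamma\,\frac\delta M\,\|u\|
\end{equation}
with $\gamma=m+1$. For $n=4$ we may take $\gamma=2$, since $\omega=-1$ is at distance at least $1$ from every cube root of unity.

Viewed as a map from $n-2$ strings to $n+2$ strings, $\check S$ is an isometric embedding of $\jw{n-2}$ in $\jw{n+2}$. Up to a phase, $\check Y$ is its range projection $\Pi$, which has trace $K$. The same applies to $Y$, so $\|u\|^2\le K$.

We bound $\|\check u\|$ from below with a test vector. Let $\zeta\in\cP_{n+2,-}$ be the central projection onto the vertices at depth $n+2$. Put $\Pi_P=\zeta(1\otimes P\otimes1)$ and $\Pi_Q=\zeta(1\otimes Q\otimes1)$. These are the parts of $p\otimes1$ and $r\otimes1$ at depth $n+2$, and have traces $\delta p-B$ and $\delta r-B$. Define
\[\xi=\frac NK\Pi+\frac p{\delta p-B}\Pi_P+\frac r{\delta r-B}\Pi_Q-\frac{[n+2]}{[n+3]}\jw{n+2}\in\End(\jw{n+2}).\]
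The algebra $\End(\jw{n+1})$ is spanned by three minimal projections $v$, of traces $N,p,r$. The corresponding projections $v\otimes1$ dominate $\Pi,\Pi_P,\Pi_Q$ respectively, so $\Tr(\xi(v\otimes1))=0$ for each $v$. Thus the right partial trace of $\xi$ is zero. Each of the four projections in $\xi$ is self-dual, so the left partial trace is zero too. Hence $\xi\in\cW_{n+2,-}$.

We have
\[\Tr(\xi\Pi)=N-K\frac{[n+2]}{[n+3]}>K(q-q^{-1})>K.\]
Also $z_P\ge z_Q>\frac32$. For $n\ge6$ this follows from \eqref{eq:zbounds}, as $z_Q$ decreases with $\Delta$. For $n=4$ we have $\Delta=0$ and $z_Q>D-2/(1-t)>1.7$. Using $N+p+r=[n+2]$ and $\delta(p+r)=(D-2y_n)M<2.587M$, we find
\[\|\xi\|^2=\frac{N^2}K-\frac{[n+2]^2}{[n+3]}+\frac{\delta p}{z_P}+\frac{\delta r}{z_Q}<\frac1K+1.725M<1.75M.\]
So $\|\check u\|^2>K^2/(1.75M)$, and \eqref{eq:upper} gives $KM<1.75D\gamma^2<9.2\gamma^2$. But $KM>44$ for $n=4$, $KM>319$ for $n=6$, and $KM$ grows by a factor greater than $q^4>6$ whenever $m$ increases by one. This is a contradiction.
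\end{proof}

\subsection{The case $\omega=1$}

Now $\Delta=1$ and $p-r=\delta$. Evaluating at $D=5$ shows that $p/\delta>7$ for $n\ge6$, and $p/\delta>17$ for $n\ge8$.

Suppose $p$ and $r$ have a common child $x$. Then $y(x|r)>2$, so $n\ge6$ and $x$ is the only child of $r$, by \eqref{eq:zbounds}. The other children of $p$ have total dimension $\delta(p-r)=D$. They give a load $D\delta/p\in(0,1)$, which is impossible.

So by (A1) the children of $p$ and of $r$ have the single left parents $\bar p$ and $\bar r$ respectively. Let $e_P,e_Q\in\{1,2\}$ be their numbers. By (A2),
\[E(\bar p,r)=E(\bar r,p)=1,\qquad E(\bar p,p)=e_P,\qquad E(\bar r,r)=e_Q.\]
The next two lemmas complete the proof of Proposition \ref{prop:leaf}.

\begin{lem}
The vertices $\bar p$ and $\bar r$ must have a common child.
\end{lem}

\begin{proof}
Suppose not. Then $n\ge6$ by Fact \ref{fact:hex}. By Lemma \ref{lem:exit}, the child of $\bar p$ with left parent $r$ has ratio $y_Q$, and the child of $\bar r$ with left parent $p$ has ratio $y_P$. The other $e_P$ children of $\bar p$ give the load $z(\bar p)-y_Q=z_PP/B$. This is less than $2$, as $P/B<\frac12(1+t+\frac1{21})<0.72$. So $e_P=1$, and likewise $e_Q=1$.

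Apply Lemma \ref{lem:exit} again, with $v$ the child of $p$ and $u=\bar p$. Equality holds, so some of the terms of $z(v)$ add up to $y_Q$. The same argument applies to the child of $r$. Hence
\[\pi_P=D(1-1/z_P)-y_Q,\qquad \pi_Q=D(1-1/z_Q)-y_P\]
are loads. By \eqref{eq:yPQ}, as $n$ grows $\pi_P$ strictly decreases and $\pi_Q$ strictly increases, to a common limit.

For $n=6$,
\[\pi_Q=\frac{D(D-1)(D-5)}{2(D^2-5D+2)}\in(0,0.85),\]
which is impossible. For $n=8$, put $D=5+h$. The inequality $\pi_P<y_2$ becomes
\[h^6+15h^5+86h^4+232h^3+283h^2+97h<46,\]
which holds because the left side is $45.91\ldots$ at $h=\frac14$. So $0<\pi_Q<\pi_P<y_2$ for all $n\ge8$. But the only load in $(0,y_2)$ is $1$.
\end{proof}

\begin{lem}
The vertices $\bar p$ and $\bar r$ cannot have a common child.
\end{lem}

\begin{proof}
A common child $x$ has left parents $p$ and $r$. The children of $\bar p$ have total dimension $D-1$ more than those of $\bar r$, so $x$ is not the only child of $\bar p$. Hence $e_P=2$. Call the children of $p$ by the names $C_1,C_2$.

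\emph{Suppose $e_Q=1$}, and let $C$ be the child of $r$. Then $x$ is the only child of $\bar r$. By (A1), each child of $C$ has left parent $x$, and so is also a child of $C_1$ or $C_2$. Thus
\[\delta(\delta p-B)=\delta(C_1+C_2)\ge2p+(\delta C-r),\qquad C=\delta r-B.\]
This simplifies to $r/\delta\le D-2$, which forces $n=4$. Then $0<z(C)<2.07$, so $C$ has a child, shared with $C_1$ say, and $C_1/C<1.07$. It follows that $z(C_1)>1.93$ and $y(C_1)>1.58$. As $p/r>1.37$ and $z_Q\le1.65$, we get $C_1/C=y(C_1)p/(z_Qr)>1.3$, a contradiction.

\emph{Suppose $e_Q=2$.} Then $z_Q=2$ and $z_P=2+(D-2)\delta/p$. Since $z_P$ has two terms, $n=6$. The equation $z_Q=2$ gives $D=3+\sqrt5$, and then $z_P=1+y_5$. So $\Gamma_-$ is the tree in which $B$ is adjacent to $f_-,p,r$, each of $f_-$ and $p$ carries arms of lengths $1$ and $5$, and $r$ carries two leaves.

We finish with the formal codegree argument which \cite{AMP} applies to the partner of this graph. The eigenvalue $2\cos(\pi/8)$ of the tree is simple. Its eigenvector vanishes on $B$, on $r$, and on the leaves at $r$. On the other even vertices it takes the values $\pm(1,1+\sqrt2,1+\sqrt2,1)$. This even part spans an eigenspace of right multiplication by $\jw2$, hence a left ideal of the fusion ring, and so defines a character. The formal codegree is $16+8\sqrt2$. The even dimensions lie in $\bbQ(\sqrt5)$, contrary to Fact \ref{fact:arith}(2).
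\end{proof}

\section{The remaining triple points}

\subsection{One non-adjacent pair}

\begin{prop}\label{prop:11}
In case (2) of Lemma \ref{lem:cases}, the graphs are those of $\mathfrak{su}(3)_4$.
\end{prop}

Let the letters be $a,c$ on $\Gamma_+$ and $b,d$ on $\Gamma_-$, with $E(a,d)=0$. No vertex at depth $n+1$ has two parents, as it would make all four pairs adjacent. Duality fixes $a$ if $n$ is even, and exchanges $a$ with $d$ if $n$ is odd. So \eqref{eq:sigma} holds with $s^2=bc/(ad)$ and $\sigma^n=1$. By \eqref{eq:flip}, we have nonzero loads
\[\eta_1=\sum y(x_{ba})=\frac{Da-\delta N}b,\qquad\eta_2=\sum y(x_{cd})=\frac{Dd-\delta N}c.\]
Since $a+c=b+d=M$, these are equal exactly when $a=d$.

\begin{lem}
We have $n\le6$, $s=(M-1)/N$, and
\begin{equation}\label{eq:eta}
\tfrac12(\eta_1+\eta_2)\le\eta:=\delta(1+1/M)-y_n,
\end{equation}
with equality if $a=d$.
\end{lem}

\begin{proof}
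Put $\kappa=a/c+d/b\ge2/s$. Then
\[\eta_1+\eta_2=D\Bigl(1+s^{-2}-\frac{(1-s^{-2})^2}{1+s^{-2}+\kappa}\Bigr)-y_n(2+\kappa).\]
The derivative in $\kappa$ is at most $D(s-1)^2/(s+1)^2-y_n$, which is negative because $1<s<2.6$. Setting $\kappa=2/s$, its value when $a=d$, we obtain
\[\tfrac12(\eta_1+\eta_2)\le\delta H/M-y_n,\qquad\text{where }H=[n+2]/s.\]
By \eqref{eq:sigma}, $(H-\re\sigma)^2=M^2-1+(\re\sigma)^2$. So $H\le M+\re\sigma$, with equality if $\sigma=1$. As $\eta_i\ge1$,
\[\re\sigma\ge(1+y_n-\delta)M/\delta.\]
The right side exceeds $0.04,\,0.19,\,0.38,\,0.66$ for $n=3,4,5,6$, and exceeds $1$ for $n\ge7$. Since $\sigma^n=1$, we conclude that $n\le6$ and $\sigma=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:11}]
For each $n$, the number $\eta$ increases with $D$.

\emph{Case $n=3$.} Here $\eta_1=\eta_2=\eta=\delta-1\in(1,y_3)$, so $\delta-1=y_2$. This gives $\delta^3-2\delta^2-\delta+1=0$, so $\delta=2.2469\ldots$. We find
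\[b=c=[3],\qquad a=d=D-\delta,\qquad x_{ab}=x_{cd}=\delta,\qquad x_{cb}=D-\delta.\]
Each of these vertices is unique, as the loads involved are less than $2$. The vertices $x_{ba}$ and $x_{cd}$ begin arms of length $2$. The children of $x_{ab}$ have total dimension $\delta$, as do those of $x_{cb}$. By Fact \ref{fact:jones}, each has just one child.

By (A2), the child $x$ of $x_{ab}$ has both $x_{ba}$ and $x_{bc}$ as left parents. So it has a second parent, which can only be $x_{cb}$. Since $\delta x=x_{ab}+x_{cb}$, the graph ends there. The same argument applies to $\Gamma_-$, and $x_{ab}$ is dual to $x_{cd}$. These are the graphs of $\mathfrak{su}(3)_4$.

\emph{Case $n=4$.} Here $1.07<\eta<1.14$. So $\eta$ is not a load, $\eta_1\ne\eta_2$, and we may assume $(\eta_1,\eta_2)=(1,y_2)$. Then $x_{cd}$ begins an arm of length $2$, with end $e$ say. Solving the linear equations gives
\[e=\frac{(D-1)^2(D-3)}{D^2-D-1},\qquad c=(D-1)e,\qquad d=D-2+e.\]
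The condition $s=(M-1)/N$ becomes $(D^2-3D+1)g_1(D)=0$. Thus $e=1.84\ldots$ lies in a cubic field which is not Galois, contrary to Fact \ref{fact:jones}.

\emph{Cases $n=5,6$.} Here $\eta<1.06$, so $\eta_1=\eta_2=\eta=1$. Thus $x_{ba}$ and $x_{cd}$ are leaves, and $s=b/a$. The equation $\eta=1$ determines $D$:
\[
\begin{array}{c|cccc}
n&D&s&\lambda:=D(1-1/s)&\mu:=D-1-s/(s-1)\\\hline
5&5.0489\ldots&1.5549\ldots&1.801\ldots&1.246\ldots\\
6&(5.21,5.22)&(1.646,1.650)&(2.04,2.06)&(1.66,1.69)
\end{array}
\]
Both $\sum y(x_{cb})$ and $z(x_{ab})$ equal $\lambda$, and so have one term. Thus $x_{cb}$ is unique, and $x_{ab}$ has one child $v$, of dimension $b-a=x_{cb}/\delta$.

By Lemma \ref{lem:leaf}, the only left child of $x_{ba}$ is a leaf attached to $x_{cb}$. As $z(x_{cb})=1+\mu$, there is one further child $C$ of $x_{cb}$, of dimension $\mu v$. By (A1), the left children of $x_{bc}$ are $v$ and $C$. Symmetrically, $x_{bc}$ carries a leaf. Lemma \ref{lem:leaf}, applied to that leaf, shows that either $v$ and $C$ each carry a leaf, or they share a child which has no other neighbours.

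If $n=6$, then $2.07<z(C)<2.14$, so $C$ has a single child, of ratio greater than $2$. But we have just found a child of ratio $1$ or $1+1/\mu$.

If $n=5$, then $\mu=y_2$, so $C$ begins an arm and $v$ carries a leaf. As $z(v)=1+\mu$, the vertex $v$ also carries an arm of length $2$. Its end has dimension $(b-a)/[3]<1.01$, and so is invertible. Tensoring with an invertible bimodule is a graph isomorphism taking a root to that bimodule, so this arm should have length $n-1=4$. This is a contradiction.
\end{proof}

\subsection{Squares}

\begin{prop}\label{prop:complete}
In case (3) of Lemma \ref{lem:cases}, one of the graphs is 2D2.
\end{prop}

\begin{proof}
Suppose first that no vertex at depth $n+1$ has two parents. Let $\mu$ be the least value of $y$ at that depth on either graph. Lemma \ref{lem:exit} gives $z(x_{ab})\ge y(x_{bc})\ge\mu$, where $c\ne a$. So $\mu\ge\Phi(\mu)$, and hence $\mu\ge y_\infty$. Every letter then has $y\ge\Phi(2y_\infty)>2.04$, contrary to \eqref{eq:sum}.

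So we may assume that the letters $a\le c$ of $\Gamma_+$ have a common child $x$, which completes a square. Let $z_a,z_c$ be the loads given by their other children. We have $\delta x=\Phi(z(x))M$ and $Da=\Phi(z_a)(\delta N+\delta x)$, and similarly for $c$. Adding,
\[D=\bigl(\Phi(z_a)+\Phi(z_c)\bigr)\bigl(y_n+\Phi(z(x))\bigr).\]
Now $2(y_3+y_4)$, $(1+y_2)(y_3+y_2)$, and $(1+y_3)^2$ all exceed $5\frac14$, while $2(y_n+1)<5$. This leaves three possibilities.
\begin{enumerate}[label=(\Roman*)]
\item The only further vertex is a leaf $e$ attached to $x$. Here $a=c$ and $e=M/[3]$.
\item The only further vertex is a leaf $e$ attached to $c$. Here $c=y_2a$, $x=M/\delta$, and $D>5.15$.
\item $n=3$ and $\Gamma_+$ is 2D2.
\end{enumerate}
We must exclude (I) and (II).

Suppose $\Gamma_-$ has no square at its branch point. Then $n$ is odd, since otherwise $\bar x$ gives one. So the letters of $\Gamma_-$ have dimensions $a$ and $c$. In (I), both have $z=2y_2<2.5$. But $\bar e$ has two parents, one of which has $z\ge2$, so some letter has $z\ge1+\Phi(2)>2.6$. In (II), one letter of $\Gamma_-$ has three children, so the sum in \eqref{eq:sum} is at least $\Phi(3)(1+1/y_2)>4.2$. Both are contradictions.

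Thus $\Gamma_-$ also has a square. Its type is determined by $G$, $D$, and $n$, so it is a copy of $\Gamma_+$. Call its vertices $a',c',x',e'$. Consider the sixteen cells $(i,\alpha,j,\beta)$ with
\[i\in\{f_+,x\},\qquad\alpha\in\{a,c\},\qquad j\in\{f_-,x'\},\qquad\beta\in\{a',c'\}.\]
The blocks $(f_+,x')$ and $(x,f_-)$ are two-by-two. So are the four blocks $(\alpha,\beta)$ and the block $(x,x')$, except that $(x,x')$ is three-by-three in (I), and $(c,c')$ is three-by-three in (II). Lemma \ref{lem:sigma}, with $\frac45\le s\le\frac54$, gives $0<w_{\alpha\beta}<\alpha\beta$. The two-by-two blocks then show that all sixteen amplitudes are nonzero.

For a two-by-two array $A$, let $\chi$ be the argument of $A_{11}A_{22}\overline{A_{12}A_{21}}$. This is $\pi$ for a multiple of a unitary. The alternating sum of the arguments of the sixteen amplitudes can be grouped by $(i,j)$ or by $(\alpha,\beta)$. Six of the eight resulting arrays are entire blocks. Hence the other two, which are corners of the branch block and of the exceptional block, have the same $\cos\chi$. In each corner, the inner product of the two rows is cancelled by the omitted third column.

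In (I), the two corners have the same weights, so these inner products have the same modulus. This says $K\sqrt{ac}=e\sqrt{ac}$, which is false because $M<[3]K$.

In (II), put $w=w_{aa'}$ and $w'=w_{cc'}$. The two-by-two blocks show that the corners have weights
\[\begin{pmatrix}w&x^2-w\\x^2-w&w'\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}w'&a^2-w\\a^2-w&w\end{pmatrix}.\]
The omitted columns give
\[\frac{K^2ac}{x^2-w}=\bigl|\sqrt w+e^{i\chi}\sqrt{w'}\bigr|^2=\frac{Nx\,c^2/D}{a^2-w}.\]
But $a>\frac49M>x$, and $cN/K^2<\frac59[4][3]/[2]^2<D$. So the left side is larger than the right.
\end{proof}

\section{Quadruple points}

In this section each graph has three letters.

\begin{lem}\label{lem:quad}
No vertex at depth $n+1$ has two parents. One of the following holds.
\begin{enumerate}
\item Each letter is adjacent in $G$ to at most one other letter.
\item The edges of $G$ are a path $P,B,Q$ and at most one edge disjoint from it, and $n$ is even.
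\end{enumerate}
\end{lem}

\begin{proof}
Two letters with a common child have $z(a)+z(a')\ge4$. By convexity, $y(a)+y(a')\ge2\Phi(2)>3.2$, contrary to \eqref{eq:sum}. So the degree of a letter in $G$ is its number of children. Since $\Phi(1)>1.235$, $\Phi(2)>1.615$, and $\Phi(3)>2.3$, the degrees on each side are all at most $1$, or are $(2,0,0)$ or $(2,1,0)$.

Suppose $G$ contains a path $a,b,c,d$. By (A2), both $x_{bc}$ and $x_{dc}$ have children. So $y(b)+y(d)\ge\Phi(1+y_2)+y_3>3.04$, contrary to \eqref{eq:sum}. This leaves the stated shapes. In (2) the two graphs have different numbers of letters of dimension $\ell$, so $n$ is even.
\end{proof}

\subsection{Ruling out 4-spokes}

Since dimensions are at least $1$, the root of a 4-spoke lies on a longest arm. The index satisfies $D=\sum y_{l_i}$.

\begin{lem}\label{lem:sporadic}
None of $S(k,3,3,2)$ with $3\le k\le5$, or $S(k,4,3,2)$ with $4\le k\le6$, is a principal graph.
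\end{lem}

\begin{proof}
All these graphs have $5.15<D<5.25$. For $S(3,3,3,2)$ the index is a root of $g_1$. If $k\ge4$ and some arm has length $k-1$, its end has dimension $[k+1]/[k]$. This lies strictly between $2\cos(\pi/5)$ and $2\cos(\pi/6)$.

This leaves $S(5,3,3,2)$ and $S(6,4,3,2)$. An arm of length $k-2$ ends at an even vertex $e=[k+1]/[k-1]\in(2.6,2.95)$. Apart from such ends, $1$, and $\jw2$, every even vertex has dimension greater than $7.9>e^2-1$. As $2<e-1/e<3$, this contradicts Lemma \ref{lem:small}.
\end{proof}

We will twice use the following estimate, which comes from $2/[4]-1/[3]>0.0332$ and $[7]>33.8$.
\begin{equation}\label{eq:k5}
\text{If $D>5.15$ and $\dfrac2{[4]}\le\dfrac1{[3]}+\dfrac1N$, then $n\le6$.}
\end{equation}

\begin{prop}\label{prop:spoke}
In case (1) of Lemma \ref{lem:quad}, the graphs are as in Fact \ref{fact:unique}(3) or (4).
\end{prop}

Match each letter $a$ of $\Gamma_+$ with its neighbour $a'$ in $G$, matching isolated letters arbitrarily. By \eqref{eq:w}, the row and column sums of $U$ give
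\[w_{aa'}=N^2-a(\delta N-a')=N^2-a'(\delta N-a).\]
So $a$ and $a'$ have equal dimension, and $y(a)(D-y(a))\le D$. As $y(a)<2.1$, this means $y(a)\le y_\infty$. Hence both graphs are the same 4-spoke, with arm lengths $n-1=l_0\ge l_1\ge l_2\ge l_3$. Indexing $U$ by the arms,
\[|U_{ij}|^2=\rho_i\rho_j\ \ (i\ne j),\qquad|U_{ii}|=\epsilon_i,\qquad\text{where }\rho_i=\frac{[l_i]}{[l_i+1]},\quad\epsilon_i=\frac1{[l_i+1]}.\]
Here $\sum\rho_i=\delta$ and $\epsilon_i^2=1-\delta\rho_i+\rho_i^2$. Schou determined exactly when such a unitary exists \cite{Sch}. We need only necessary conditions, which have a short proof.

\begin{lem}\label{lem:schou}
We have $\epsilon_3\le\epsilon_0+\epsilon_1+\epsilon_2$ and $l_3\ge2$. If $l_2=l_3$, then $l_0=l_1$. If $l_1=l_2$, then $2\epsilon_1\le\epsilon_0+\epsilon_3$.
\end{lem}

\begin{proof}
Complementary minors of a unitary have equal modulus, so $\rho_0\rho_1-\rho_2\rho_3\le\epsilon_0\epsilon_1+\epsilon_2\epsilon_3$. Twice the left side equals $\epsilon_2^2+\epsilon_3^2-\epsilon_0^2-\epsilon_1^2$, and the first claim follows.

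If $l_3=1$, then $D>5$ requires $l_2\ge3$, or else $l_2=2$ and $l_1\ge4$. But $3/[4]$ and $1/[3]+2/[5]$ are both less than $1/[2]$. So $l_3\ge2$.

For $i\ne j$ write $U_{ij}=\sqrt{\rho_i\rho_j}\,V_{ij}$. Put $R_{ij}=V_{ij}/V_{ji}$ and $T_{ijk}=R_{ij}R_{jk}R_{ki}$. Let $\{i,j,k,l\}=\{0,1,2,3\}$, and put $A_k=V_{ik}/V_{jk}$ and $A_l=V_{il}/V_{jl}$. Orthogonality of rows $i,j$, and of columns $i,j$, reads
\begin{equation}\label{eq:quadrilateral}
-U_{ii}\overline{V_{ji}}-V_{ij}\overline{U_{jj}}=\rho_kA_k+\rho_lA_l=\rho_kA_kT_{ijk}+\rho_lA_lT_{ijl}.
\end{equation}
So if one $T_{ijk}$ equals $1$, they all do. In that case we can rephase the rows to make $V$ symmetric. The quotients $A_k/A_l$ are then the ratios of the three unit complex numbers $V_{01}V_{23}$, $V_{02}V_{13}$, $V_{03}V_{12}$, two of which make an angle of at most $2\pi/3$. For that choice of indices, \eqref{eq:quadrilateral} gives $2/[3]\ge\epsilon_i+\epsilon_j\ge\min(\rho_k,\rho_l)\ge\delta/[3]$, which is false.

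So we may divide $\rho_kA_k(1-T_{ijk})=-\rho_lA_l(1-T_{ijl})$ by its conjugate, to get $A_k^2T_{ijk}=A_l^2T_{ijl}$. This says that $V_{ik}V_{ki}V_{jl}V_{lj}$ is the same for all three pairings of the indices. Hence $V_{ij}V_{ji}=\theta_i\theta_j$ for some phases $\theta_i$. After dividing row $i$ by $\theta_i$, the off-diagonal part of $U$ is self-adjoint.

Now $U=H+iZ$, with $H$ self-adjoint and $Z$ real diagonal. As $U$ is normal and the off-diagonal entries of $H$ are nonzero, $Z$ is a scalar $h$. Then $H^2=1-h^2$, so the trace of $H$ lies in $2\sqrt{1-h^2}\,\bbZ$. Since every $\epsilon_i<\frac14$, the trace is zero. Thus
\[\sum\pm\tau_i=0,\qquad\text{where }\tau_i=\sqrt{\epsilon_i^2-h^2}\text{ and }\tau_0\le\tau_1\le\tau_2\le\tau_3.\]
Whatever the signs, $\tau_1+\tau_2\le\tau_0+\tau_3$. This gives the third claim. The fourth follows from the triangle inequality for the plane vectors $(\tau_0,h)$ and $(\tau_3,h)$.
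\end{proof}

\begin{lem}\label{lem:kk22}
The graphs are not $S(k,k,2,2)$.
\end{lem}

\begin{proof}
As $D>5$, we have $k\ge3$. The vertices $g_\pm$ at depth $2k$ are invertible. We have $g_+\otimes X\cong X\otimes g_-$, since only one vertex of $\Gamma_+$ at depth $2k-1$ has dimension $\delta$. Also $g_\pm\otimes f_\pm\cong f_\pm$. So tensoring on the left with $g_+$ induces a unitary $\Theta$ on $\Hom(f_+,X\otimes f_-\otimes X)$.

The matrix $U$ compares two orthonormal bases of this space, indexed by the arms of $\Gamma_+$ and of $\Gamma_-$. Up to phases, $\Theta$ permutes each basis and exchanges the two long arms. So $\Theta^2$ is diagonal in both bases. It is a scalar, as $U$ has no zero entries. Normalize so that $\Theta^2=1$, and so that exchanged basis vectors are exchanged exactly. Note that
\begin{equation}\label{eq:nondeg}
0<\rho_0-\epsilon_0\le|U_{00}\pm U_{01}|\le\rho_0+\epsilon_0<1.
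\end{equation}

If $\Theta$ exchanges the short arms in only one basis, then $|U_{22}|=|U_{23}|$, which is false. If it exchanges them in neither, the four corresponding vectors lie in one eigenspace. The other eigenspace is then a line, so $|U_{00}\pm U_{01}|=1$ for some sign, contrary to \eqref{eq:nondeg}.

So $\Theta$ exchanges the short arms in both bases. On its eigenspaces, $U$ gives two-by-two unitaries $U^\pm_{ij}=U_{ij}\pm U_{i,j+1}$, where $i,j\in\{0,2\}$. By \eqref{eq:nondeg} they have no zero entries. The number $Z_{ij}=U^+_{ij}\overline{U^-_{ij}}$ has real part $|U_{ij}|^2-|U_{i,j+1}|^2$, so $Z_{02}$ and $Z_{20}$ are imaginary. Unitarity then shows that $Z_{00}Z_{22}$ is real and that $|Z_{00}|=|Z_{22}|$. Hence $\re Z_{00}=\pm\re Z_{22}$. This says $1-y_k=\pm(1-y_2)$, so $k=2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spoke}]
Suppose $l_3\ge3$. As $3y_3+y_4>5\frac14$, the graphs are $S(3,3,3,3)$. If a letter $a$ were not self-dual, then $a-\bar a$ and $a'-\overline{a'}$ would span the $-1$ eigenspaces of $\cF^n$ on $\cW_{n,\pm}$. So $\cF$ would take one to a unimodular multiple of the other. By \eqref{eq:rot}, this needs $\rho_0+\epsilon_0\ge1$, which is false. We are therefore in Fact \ref{fact:unique}(3).

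Otherwise $l_3=2$, and $l_2\ge3$ by Lemmas \ref{lem:schou} and \ref{lem:kk22}. Then $D>5.15$. So for an arm of length $3,4,5,6,7$, the ratio $\epsilon_i/\epsilon_3$ is less than $0.581$, $0.344$, $0.205$, $0.123$, $0.074$ respectively. The three ratios must add up to at least $1$. Hence $(l_0,l_1,l_2)$ is $(k,3,3)$, or $(k,4,3)$ with $k\le6$, or $(4,4,4)$. In the first case $k\le5$, by Lemma \ref{lem:schou} and \eqref{eq:k5}.

Lemma \ref{lem:sporadic} leaves only $S(4,4,4,2)$. The ends of the long arms form a group of order $3$, so the two non-trivial ends are dual. By (A1), left parents of vertices on an arm lie on the matched arm, so duality respects arms. We are therefore in Fact \ref{fact:unique}(4).
\end{proof}

\subsection{Ruling out the remaining quadruple points}

\begin{prop}\label{prop:path}
In case (2) of Lemma \ref{lem:quad}, one of the graphs is as in Fact \ref{fact:unique}(3).
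\end{prop}

The proof occupies the rest of the article. Let the letters of $\Gamma_+$ be $P,Q,R$, so that $B$ lies on $\Gamma_-$. Write $p=x_{BP}$ and $r=x_{BQ}$, with $p\ge r$. By \eqref{eq:flip},
\begin{equation}\label{eq:PQ}
y(P)=1+y(p)y(B)/D,\qquad y(Q)=1+y(r)y(B)/D.
\end{equation}

\emph{Suppose first that $G$ has an edge from $R$ to a letter $R'$.} These letters have equal dimension, by \eqref{eq:flip}. By \eqref{eq:sum}, $y(B)<1.708$, so $z(B)<2.18$ and both $p$ and $r$ are leaves. Then $y(B)=D/(D-2)$ and $y(P)=y(Q)=y_3$. Consequently $y_{n-1}+y(R)=D-2y_3<y_3+y_4$. So $\Gamma_+$ is $S(n-1,3,3,2)$ or $S(3,3,3,3)$.

In the first case, the terms in the inner product of rows $0$ and $R$ of $U$ have moduli proportional to $1$, $B$, $\ell$, and $N/[3]$. So $2N/[4]=B-\ell\le1+N/[3]$. By \eqref{eq:k5}, $n\le6$, and Lemma \ref{lem:sporadic} gives a contradiction.

In the second case, the letters of $\Gamma_-$ have distinct dimensions and so are self-dual. Then $\cF^n$ is trivial on $\cW_{n,\pm}$, so the letters of $\Gamma_+$ are self-dual too, as required.

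\emph{From now on, suppose that $G$ has no further edge.} We will reach a contradiction. The letter $R$ is a leaf, as are the two letters $\ell_1,\ell_2$ of $\Gamma_-$ other than $B$. We have
\begin{equation}\label{eq:yB}
y(B)=D-2-y_{n-1},\qquad y(p)+y(r)=z(B)<\begin{cases}2.548&n=4,\\2.502&n\ge6.\end{cases}
\end{equation}
For $n=4$ we have $B=D^2-5D+5<6.32<[4]$, so $B$ carries no arm of length $3$. Hence, for every $n$, either $y(p)=y(r)\in\{1,y_2\}$, or $r$ is a leaf and $p$ is not.

\begin{lem}
$y(p)\ne y(r)$.
\end{lem}

\begin{proof}
Otherwise rows $P$ and $Q$ of $U$ have the same moduli, and we may rephase the columns to make these rows conjugate. The vectors $(U_{0j},U_{Rj})$ then have real inner products, and so span a real plane. On this plane the quadratic form $|\zeta_1|^2/K-|\zeta_2|^2/R$ vanishes for $j=B,\ell_1,\ell_2$, but not for $j=0$. So two of the first three vectors are real multiples of each other.

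The numbers $U_{0j}\overline{U_{Rj}}$ add up to zero and have moduli proportional to $B,\ell,\ell,1$. Two of the first three have the same argument. As $B>1$, they belong to $\ell_1$ and $\ell_2$, and so
\begin{equation}\label{eq:2l}
\ell\,(2-y(B))=2\ell-B\le1.
\end{equation}

If $p$ and $r$ are leaves, the left side is $\ell(D-4)/(D-2)\ge D-4>1$. So both begin arms of length $2$. Then $y(B)=(D-1)/(D-3)$, and the ends $e_1,e_2$ have dimension $\ell/(D-3)$. For $n=4$ this lies in $(1.44,1.5)$, contrary to Fact \ref{fact:jones}.

For $n=6$, \eqref{eq:yB} gives $D=3+\sqrt5$, and \eqref{eq:2l} is an equality. As $D$ and $\ell$ increase with $n$, this excludes $n\ge8$. For $n=6$, the ends have dimension $[3]$ and are at distance $4$, so $\bar e_1\otimes e_2$ contains $\jw4$. The complement has dimension $[3]^2-[5]=[3]+1$ and does not contain $1$. But each non-trivial even vertex of $\Gamma_-$ has dimension $[3]$ or more than $9$.
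\end{proof}

So $r$ is a leaf and $p$ is not. By \eqref{eq:yB}, $z(p)<1.86$, so $p$ has a single child $C$. Lemma \ref{lem:leaf}, applied to $r$, attaches a leaf to $x_{PB}$. Applied to that leaf, it attaches a leaf to $C$. Write $z(C)=1+\eta$, where $\eta$ is a load. From \eqref{eq:yB} and \eqref{eq:Phi}, $\eta<1.43$ for $n=4$, and $\eta<1.26$ for $n\ge6$.

\begin{lem}
Either $\eta=0$ and $n\ge8$, or $\eta=1$ and $n\ge10$.
\end{lem}

\begin{proof}
Let $n=4$, so that $C=(y(p)-1)B<3.47$. If $\eta=0$, then $B$ carries an arm of length $3$, which we have excluded. If $\eta=1$, the leaves at $C$ have dimension $B/(\delta(D-3))\in(1,1.3)$. If $\eta>1$, the other child of $C$ has a single child, of dimension $(\eta-1)C<1.5$. By Lemma \ref{lem:small} this is a leaf, so its dimension is $C/[3]<1$. Thus $n\ge6$, and $\eta\in\{0,1,y_2\}$.

If $\eta=y_2$, then $y(C)>1.74146$, $y(p)>1.49634$, and $y(B)>1.90655$. So $y_{n-1}<1.3435<y_7$, whence $n=6$ and $D>5.24$. The arm of length $2$ at $C$ ends at an even vertex
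\[e=(y(p)-1)\,y(B)\,(D-3)\in(2.1,2.2).\]
All other non-trivial even vertices of $\Gamma_-$ have dimension greater than $4$. This contradicts Lemma \ref{lem:small}.

In the two remaining cases,
\begin{equation}\label{eq:last}
y(B)=\frac{D(D-2)}{(D-1)(D-3)}\quad(\eta=0),\qquad y(B)=\frac{D(D-3)}{D^2-5D+5}\quad(\eta=1).
\end{equation}
For $(\eta,n)=(0,6),(1,8),(1,6)$, the equation in \eqref{eq:yB} becomes $g_2=0$, $(D-1)(D-3)g_3=0$, and $g_4=0$ respectively. As $\Gamma_-$ is finite, Fact \ref{fact:arith}(1) excludes these.
\end{proof}

\begin{lem}
In both remaining cases, the branch matrix does not exist.
\end{lem}

\begin{proof}
Let $d_j$ denote the dimension of the letter $j\in\{P,Q,R\}$. By \eqref{eq:w}, after rephasing rows and rescaling columns, the columns $\ell_1,\ell_2,0$ of $U$ are
\[\bigl(\sqrt K;\ \sqrt{d_j}\,e^{i\theta_j}\bigr),\qquad\bigl(\sqrt K;\ \sqrt{d_j}\,e^{-i\theta_j}\bigr),\qquad\bigl(-1/\sqrt K;\ \sqrt{d_j}\,e^{i\alpha_j}\bigr).\]
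Put $\Lambda=M-K=q^n+q^{-n}$. Orthogonality of the first two columns says that $\mathbf c=(\sqrt{d_j}\cos\theta_j)$ and $\mathbf s=(\sqrt{d_j}\sin\theta_j)$ are orthogonal in $\mathbb R^3$, with squared lengths $\Lambda/2$ and $(M+K)/2$. Write $c_j=\cos^2\theta_j$. Since $\mathbf c\cdot\mathbf s=0$,
\begin{equation}\label{eq:degenerate}
\text{one of the three numbers $b_j=y(j)\sqrt{c_j(1-c_j)}$ is the sum of the other two.}
\end{equation}

Let $\nu$ be a real unit vector normal to $\mathbf c$ and $\mathbf s$. Orthogonality with the third column gives $(\sqrt{d_j}e^{i\alpha_j})=\frac2\Lambda\mathbf c+\lambda\nu$, where $|\lambda|^2=M-2/\Lambda$. So $|\lambda\nu_j|=\sqrt{d_j}(1+\varepsilon_j)$, with $|\varepsilon_j|\le2\sqrt{c_j}/\Lambda$. On the other hand,
\[\nu_j^2=1-\frac{2d_jc_j}\Lambda-\frac{2d_j(1-c_j)}{M+K}.\]
Put $\kappa=y_{n-1}=K/\ell$. Using $d_j=y(j)\ell$ and $M+K=D\ell$, we obtain
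\begin{equation}\label{eq:c}
c_j=\frac{D(D-2\kappa)}{4\kappa}\left(\frac1{y(j)}-\frac2D-\frac1{D-\kappa}\cdot\frac{(1+\varepsilon_j)^2}{1-2/(\Lambda M)}\right).
\end{equation}
Let $c_j^0$ be the same expression with its last fraction replaced by $1$.

With $y(B)$ given by \eqref{eq:last}, the function $D-2-y(B)-y_{n-1}$ increases with $D$ and decreases with $n$. Evaluating it at the least allowed $n$ and at $n=\infty$ locates $D$ as below. The other rows follow from \eqref{eq:PQ} and \eqref{eq:c}, with $y(R)=1$. The error bounds include the rounding of $c_j^0$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc}
&\eta=0,\ n\ge8&\eta=1,\ n\ge10\\\hline
D&(5.167,\,5.168)&(5.2281,\,5.2282)\\
\Lambda&>62&>198\\
y(P),\ y(Q)\approx&1.461,\ 1.351&1.5213,\ 1.3598\\
c^0_P,\ c^0_Q,\ c^0_R\approx&0.082,\ 0.213,\ 0.821&0.042,\ 0.234,\ 0.885\\
\text{error in }c_j&0.04\sqrt{c_j}+0.002&0.013\sqrt{c_j}+0.001\\\hline
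b_P&(0.34,\,0.44)&(0.290,\,0.319)\\
b_Q&(0.52,\,0.58)&(0.568,\,0.583)\\
b_R&(0.33,\,0.42)&(0.301,\,0.336)
\end{array}
\]
In both columns $b_Q$ is the largest, and $b_Q<b_P+b_R$. This contradicts \eqref{eq:degenerate}.
\end{proof}

This proves Proposition \ref{prop:path}, and with it Theorems \ref{thm:graphs} and \ref{thm:main}.

\end{document}
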